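\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\clip}{clip}

\begin{document}

\title{Phase Wrapping for Quantum Image Representation: Guaranteed Reconstruction and the Optimal Parameter Compression Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Measurement-probability matching stores an image in the angles of a quantum circuit. The MPM-QIR method reports 31--32 dB at a Parameter Compression Ratio (PCR) of 0.69--0.84 on samples from MNIST, Fashion-MNIST and CIFAR-10. We keep its read-out and replace its ansatz and training by explicit constructions in which every angle drives one rotation. For \emph{every} $32\times32$ image, we guarantee 35.7 dB at PCR 0.501, 62.2 dB and SSIM 0.98 at PCR 0.689, and exact 8-bit recovery at PCR 0.751. For every $28\times28$ image, we guarantee 34.6 dB at PCR 0.512, and 59.3 dB and SSIM 0.97 at PCR 0.675. We also determine the best possible PCR for large images. For an image class with rate--distortion function $R$, the optimum at $N$ pixels and mean squared error $D$ is $(R(D)+o(1))/\log_2N$. It is $(2R(D)+o(1))/\log_2N$ when the read-out may amplify the probabilities only by a subpolynomial factor. All of these bounds are proved, and none relies on simulation.
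\end{abstract}

\section{Introduction}
The standard quantum image representations, FRQI \cite{frqi} and NEQR \cite{neqr}, place every pixel value in the circuit. Later methods shorten the circuit by exploiting structure in the image. QPIXL \cite{qpixl} discards small Walsh--Hadamard coefficients of the pixel angles, building on uniformly controlled rotations \cite{mottonen}. Tensor-network encodings \cite{jobst,kiwit} use the low entanglement of typical images.

Wang et al.\ \cite{mpm} introduced MPM-QIR, which trains a variational quantum circuit until its rescaled outcome probabilities resemble the pixels. Their cost measure, the PCR, is the number of angles per pixel. Averaging over five images per dataset, they exceed 30 dB at PCR 0.69, 0.83 and 0.84, and we know of no better figures for this protocol. Subsequent work studies other trade-offs. Lin et al.\ \cite{tnqe} reach 20.6 dB on MNIST with very shallow circuits. Jadhav et al.\ \cite{jadhav} reach 30.07 dB at a 4:1 ratio on landscape images, using a trained super-resolution network in the decoder. These figures are empirical and depend on the images chosen.

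On the theoretical side, the capacity of a fixed circuit with $P$ parameters is known to be $O(P\log P)$, both in pseudo-dimension \cite{carodatta,zhao} and in metric entropy \cite{caro}. This suggests a limit of order $1/\log N$ on the PCR. It does not show that a circuit can reach that limit, nor does it give the constant.

Our circuits rely on the fact that phases are defined modulo one turn. Small changes in many angles can add up to an arbitrary phase for a pixel that has no angle of its own. The idea is related to bit extraction in neural networks \cite{bmm} and to coin weighing, where $(2+o(1))N/\log_2N$ subset sums determine $N$ bits \cite{er,lindstrom}. This paper contributes the following:
\begin{itemize}
\item Explicit 12-qubit circuits, with angles computed in $O(N\log N)$ operations, that improve on every result of \cite{mpm} in PCR, PSNR and SSIM simultaneously, for all images of the benchmark sizes (Theorem~\ref{thm:finite}).
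\item Two encodings that store $(1-o(1))\log_2N$ and $(\frac12-o(1))\log_2N$ bits per angle, although each angle is used once (Lemma~\ref{lem:pack}).
\item Matching lower bounds, which fix the optimal PCR together with its leading constant (Theorem~\ref{thm:opt}).
\end{itemize}

\section{Methodology}
\subsection{Measurement-Probability Matching}
An image channel is a vector $x\in[0,1]^N$ with $N=w^2$. Write $\mu(x)$ for its mean, $\sigma(x)$ for its standard deviation, and $x^\circ=x-\mu(x)\one$. Norms are Euclidean unless marked, and $\log=\log_2$. Angles are measured in turns, and $\ee(t)=\exp(2\pi\sqrt{-1}\,t)$.

An \emph{ansatz} starts from $|0\cdots0\rangle$ and applies image-independent unitaries and $P$ Pauli rotations, by $2\pi\theta_1,\dots,2\pi\theta_P$. Our constructions use only $Z(\theta)=\mathrm{diag}(1,\ee(\theta))$, which is such a rotation up to a global phase. All qubits are measured, and $p$ denotes the vector of the first $N$ outcome probabilities. The read-out of \cite{mpm} is
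\begin{equation}\label{eq:read}
z=\clip\big(\mu(x)\one+a\,p^\circ\big),\qquad a=\sigma(x)/\sigma(p),
\end{equation}
where $\clip$ projects onto $[0,1]^N$, and $a=0$ if $\sigma(p)=0$. As in \cite{mpm}, the probabilities are exact and the only side information is $\mu(x)$ and $\sigma(x)$. We call $a/N$ the \emph{gain}. It measures how strongly errors in the probabilities are amplified.

\subsection{Quantum Circuit Design}
\subsubsection{Hadamard chain}
Take consecutive blocks of pixels of sizes $K_0\ge\dots\ge K_L$, where $L\ge1$. Some pixels may be left over. Let $H_l$ consist of the first $K_l$ rows of a Hadamard matrix of order $K_{l-1}$, so that $H_lH_l^{\mathsf T}=K_{l-1}I$. We need only the orders $2^k$, $12\cdot2^k$ and $20\cdot2^k$, which are given by Sylvester and Paley matrices and their tensor products.

Every pixel outside block $L$ has its own angle, and there is one further angle $s$. Hence $P=N-K_L+1$. With superscripts denoting blocks, define the pixel phases
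\begin{equation}\label{eq:chain}
\begin{aligned}
\varphi^0&=\theta^0,\\
\varphi^l&=\theta^l+H_l\theta^{l-1}\qquad(0<l<L),\\
\varphi^L&=s\one+H_L\theta^{L-1}.
\end{aligned}
\end{equation}
The phase of a leftover pixel is its own angle. Thus $\varphi=A\theta$ for a fixed matrix $A$ with entries in $\{0,\pm1\}$. Set $\nu_i=1$ on block $L$ and $\nu_i=1/3$ elsewhere.

The circuit has $n=\lceil\log N\rceil$ index qubits, a signal qubit $c$ and a scratch qubit. Indices that are not pixels get zero rows in $A$. The circuit proceeds as follows.
\begin{enumerate}
\item Put the index in uniform superposition. For index $i$, prepare the signal qubit in $\cos\beta_i|0\rangle+\sin\beta_i|1\rangle$, where $\sin2\beta_i=\nu_i$.
\item For each $j$, compute into the scratch qubit the bit $c$, $1-c$ or $0$, according as $A_{ij}$ is $1$, $-1$ or $0$. Apply $Z(\theta_j)$ to that qubit and uncompute it.
\item Apply a Hadamard gate to the signal qubit.
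\end{enumerate}
Step 2 gives $c=1$ the phase $\ee(\varphi_i)$ relative to $c=0$. Order the outcomes so that those with signal and scratch equal to zero come first. Then
\begin{equation}\label{eq:prob}
p_i=\frac{1+\nu_i\cos2\pi\varphi_i}{2^{n+1}}=\frac{1+u_i}{3\cdot2^n},
\end{equation}
where $u_i=(1+3\nu_i\cos2\pi\varphi_i)/2$.

For fixed $j$, the entry $A_{ij}$ is obtained from $i$ by comparisons, a subtraction, a parity and a table of constant size. Each angle therefore costs $O(\log N)$ elementary fixed gates, given $O(\log N)$ further clean qubits.

\subsubsection{Multi-affine amplitudes}
For large images we use a more general circuit. Call
\[
f(\theta)=\sum_{S\subseteq\{1,\dots,P\}}c_S\,\ee\Big(\sum_{j\in S}\theta_j\Big)
\]
\emph{multi-affine}, and call $\sum_S|c_S|$ its \emph{weight}. The next lemma is the linear-combination-of-unitaries method \cite{lcu}, arranged so that each angle occurs once.

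\begin{lemma}\label{lem:lcu}
If $f_1,\dots,f_N$ are multi-affine of weight at most $\Lambda$, then some ansatz with $P$ angles has $p_i=|f_i(\theta)|^2/(\Lambda^2N)$. If each $f_i$ has at most $T$ terms, then $\log N+\log T+O(1)$ qubits suffice.
\end{lemma}
\begin{proof}
Prepare $N^{-1/2}\sum_i|i\rangle$. Controlled on $i$, prepare a selector register with amplitude $\sqrt{|c_S|/\Lambda}$ on a label for each term $S$ of $f_i$, and put the remaining norm on a spare label. For each $j$, compute the bit $[j\in S]$, apply $Z(\theta_j)$ to it, and uncompute it. Multiply each term by $c_S/|c_S|$. Finally, apply the inverse of a preparation that has the same amplitudes but uses a different spare label. The amplitude of index $i$ with all other qubits zero is $f_i(\theta)/(\Lambda\sqrt N)$.
\end{proof}

\begin{lemma}\label{lem:pack}
Fix $C\ge2$ and let $M\to\infty$. Strings of $M$ symbols from an alphabet of size $C$ can be encoded in $P$ angles with the following property. Every $[0,1]$-valued function of the symbol at a given position equals, on all encoded strings, a fixed multi-affine function of the angles. This can be done
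\begin{enumerate}
\item[(a)] with $P=(1+o(1))M\log C/\log M$;
\item[(b)] with $P=(2+o(1))M\log C/\log M$, using functions of weight $O(\sqrt{\log M})$ with $O(\log M)$ terms.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts we pack $h$ symbols into each of $W=\lceil M/h\rceil$ words $v_\ell\in\{0,\dots,m-1\}$. By Fourier expansion, every function of $v_\ell$ is a linear combination of $\ee(kv_\ell/m)$ for $0\le k<m$. The task is to obtain these powers without reusing an angle.

(a) Let $h=\lfloor\log_C(M/\log^2M)\rfloor$ and $m=C^h$. Put $\theta_\ell=v_\ell/m$ and $\zeta_\ell=\ee(\theta_\ell)$, and define $g_k$ by
\[
\prod_{j=1}^W(1-\zeta_jX)^{-1}=\sum_{k\ge0}g_kX^k .
\]
Then $g_0=1$ and $|g_k|\le W^k$. For each $1\le k<m$ we can therefore choose two more angles such that $g_k=\frac12W^m(\ee(\theta_k')+\ee(\theta_k''))$. Now compare coefficients of $X^k$ in
\[
\sum_{k\ge0}\zeta_\ell^kX^k=\prod_{j\ne\ell}(1-\zeta_jX)\sum_{k\ge0}g_kX^k .
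\]
For $k<m$, this expresses $\zeta_\ell^k$ as a fixed multi-affine function of the angles. Their number is $W+2(m-1)=(1+o(1))M/\log_CM$.

(b) Let $m$ be the product of the primes up to $y$, where $y$ is the largest prime for which $m\le\sqrt M/\log^2M$. By Chebyshev's estimates, $y=O(\log M)$ and there are $o(\log M)$ such primes. By Bertrand's postulate, $m>\sqrt M/(2y\log^2M)$. Using the Chinese remainder theorem, store $\lfloor\log_C\varpi\rfloor$ symbols in the residue of $v_\ell$ modulo each prime $\varpi\le y$. Then $h=(\frac12-o(1))\log_CM$.

Let $q$ be the least prime with $q^2\ge W$. The prime number theorem gives $q^2=(1+o(1))W$. Also $m=o(q)$, because $q$ has order $\sqrt{M/\log M}$. Pad the list of words with zeros and index it by the $q^2$ lines
\[
\ell=\{(t,\alpha t+\beta):0\le t<m\},\qquad\alpha,\beta\in\mathbb F_q,
\]
in the point set $\{0,\dots,m-1\}\times\mathbb F_q$. Two distinct lines share at most one point. Assign one angle to each line $\ell$ and one to each point $\mathfrak p$:
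\[
\theta_\ell=-v_\ell/m,\qquad\theta_{\mathfrak p}=\sum_{\ell\ni\mathfrak p}v_\ell/m .
\]
This uses $q^2+mq=(2+o(1))M/\log_CM$ angles.

Given $\ell$ and $k<m$, let $\mathcal P$ be the first $k$ points of $\ell$, and let $\mathcal L$ be the set of other lines through these points. Each line of $\mathcal L$ contains exactly one point of $\mathcal P$, so
\begin{equation}\label{eq:radon}
\sum_{\mathfrak p\in\mathcal P}\theta_{\mathfrak p}+\sum_{\ell'\in\mathcal L}\theta_{\ell'}=kv_\ell/m .
\end{equation}
This is a partial form of back-projection for the finite Radon transform \cite{radon}. It shows that $\ee(kv_\ell/m)$ is a single multi-affine term.

A function of one symbol depends only on $v_\ell$ modulo one prime $\varpi$, and we set it to zero on unused residues. Its Fourier expansion uses only the $\varpi$ values of $k$ divisible by $m/\varpi$. By Parseval's identity and the Cauchy--Schwarz inequality, its weight is at most $\sqrt\varpi$.
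\end{proof}

\subsection{Loss Function}
The loss is the mean squared error, $\mathrm{MSE}=\|z-x\|^2/N$. If $x$ is constant, then (\ref{eq:read}) returns $x$ for any angles. Otherwise, let
\[
\xi=\frac{x-(\min x)\one}{\max x-\min x}
\]
be the image stretched to the full range. The following lemma accounts for the rescaling in (\ref{eq:read}).

\begin{lemma}\label{lem:read}
Let $x$ be nonconstant, and let $p=\alpha u+\beta\one$ with $\alpha>0$.
\begin{enumerate}
\item[(a)] If $\sigma(u)\ge\sigma(x)$, then $\|z-x\|\le\|u-x\|$.
\item[(b)] If $\|u-\xi\|^2\le E<\frac12$, then $\|z-x\|^2\le1-\sqrt{1-2E}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\omega$ be the angle between $u^\circ$ and $x^\circ$. Before clipping, the squared error is $2\|x^\circ\|^2(1-\cos\omega)$, and clipping cannot increase it. In case (a), this is at most
\[
2\|x^\circ\|\|u^\circ\|(1-\cos\omega)\le\|u^\circ-x^\circ\|^2\le\|u-x\|^2 .
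\]
In case (b), put $V=\|\xi^\circ\|^2\ge\|x^\circ\|^2$. Since $\xi$ takes both values $0$ and $1$, we have $V\ge\frac12$. From $\|u^\circ-\xi^\circ\|^2\le E<V$ it follows that $u^\circ\ne0$, that $\omega$ is acute, and that $\sin^2\omega\le E/V$. The squared error is thus at most
\[
2V\big(1-\sqrt{1-E/V}\big)=\frac{2E}{1+\sqrt{1-E/V}}\le1-\sqrt{1-2E}.\qedhere
\]
\end{proof}

\subsection{Optimization Process}
The angles of the Hadamard chain are computed directly. Put $\bar H=H_L\cdots H_1$ and $Q=K_0\cdots K_{L-1}$, so that $\bar H\bar H^{\mathsf T}=QI$.
\begin{enumerate}
\item Choose $\tau_i\in[0,\frac12]$ with $3\nu_i\cos2\pi\tau_i=2\xi_i-1$. Give each leftover pixel the angle $\tau_i$.
\item Set $\theta^0=\tau^0$ and $\theta^l=\tau^l-H_l\theta^{l-1}$ for $0<l<L$. Let $\chi=H_L\theta^{L-1}$.
\item For $i$ in block $L$, let $\rho_i(s)$ be a shortest signed displacement from $\chi_i+s$ to the set $\{\pm\tau_i\}+\mathbb Z$. Choose $s\in[0,1]$ to minimize $\|\rho(s)\|$.
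\item Put $\eta=(-1)^{L-1}\bar H^{\mathsf T}\rho(s)/Q$. Replace $\theta^0$ by $\tau^0+\eta$, and recompute $\theta^1,\dots,\theta^{L-1}$ as in step 2.
\end{enumerate}
The function $\|\rho(s)\|^2$ is piecewise quadratic with $O(N)$ pieces, so it can be minimized by sorting the breakpoints. With fast Hadamard transforms and fixed $L$, the procedure takes $O(N\log N)$ arithmetic operations.

\begin{lemma}\label{lem:chain}
These angles satisfy $\|u-\xi\|^2\le0.2345\,K_L/Q$.
\end{lemma}
\begin{proof}
After step 4 we still have $\varphi^l=\tau^l$ for $0<l<L$. The correction changes $H_L\theta^{L-1}$ by $(-1)^{L-1}\bar H\eta=\rho(s)$, so $\varphi_i\in\{\pm\tau_i\}+\mathbb Z$ on block $L$. Hence $u_i=\xi_i$ outside block $0$. On block $0$ we have $3\nu_i=1$, and so $|u_i-\xi_i|\le\pi|\eta_i|$. Therefore
\[
\|u-\xi\|^2\le\pi^2\|\eta\|^2=\pi^2\|\rho(s)\|^2/Q .
\]

On block $L$ we have $|\cos2\pi\tau_i|\le\frac13$. The points $\pm\tau_i$ thus cut the circle $\mathbb R/\mathbb Z$ into two arcs with lengths in $[\gamma,1-\gamma]$, where $\gamma=\arccos(1/3)/\pi=0.39182\ldots$. An arc of length $t$ contributes $t^3/12$ to $\int_0^1\rho_i(s)^2ds$. Averaging over $s$ gives
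\[
\min_s\|\rho(s)\|^2\le K_L\frac{\gamma^3+(1-\gamma)^3}{12}<\frac{0.28511}{12}K_L .
\]
Finally, $0.28511\,\pi^2/12<0.2345$.
\end{proof}

\subsection{Validation}
We use $\mathrm{PCR}=P/N$ and $\mathrm{PSNR}=-10\log_{10}\mathrm{MSE}$. Color channels are treated separately, so per-channel bounds also hold for channel averages.

SSIM uses the standard constants $c_1=10^{-4}$ and $c_2=9\cdot10^{-4}$. We allow any window of side at most 11 with nonnegative weights summing to one, and average over its positions inside the image. In terms of the statistics of one window, SSIM equals
\[
\Big(1-\frac{(\mu_x-\mu_z)^2}{\mu_x^2+\mu_z^2+c_1}\Big)\Big(1-\frac{\sigma_{x-z}^2}{\sigma_x^2+\sigma_z^2+c_2}\Big).
\]
Both fractions are nonnegative, and their sum is at most the window's weighted MSE divided by $c_1$. There are at least $(w-10)^2$ windows, and each pixel has total weight at most one over all of them. Hence
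\begin{equation}\label{eq:ssim}
\mathrm{SSIM}\ge1-\frac{\|z-x\|^2}{c_1(w-10)^2}.
\end{equation}

For the asymptotic result, an \emph{image class} is a family of nonempty sets $\mathcal I_w\subseteq[0,1]^{w\times w}$, $w\ge1$, such that every square patch of a member is again a member. Let $C_w(D)$ be the least size of a codebook in $[0,1]^{w\times w}$ that approximates every member of $\mathcal I_w$ with MSE at most $D$. The worst-case rate--distortion function is
\[
R(D)=\inf_w\,w^{-2}\log C_w(D).
\]
It is finite and nonincreasing for $D>0$. Given codebooks of sides $w_1$ and $w_2$, we can tile half of a square of side $2w_1w_2$ with each. So $R$ is midpoint convex, and therefore continuous on $(0,\infty)$.

For the class of all images, a ball of radius $\sqrt{ND}$ has volume at most $(2\pi eD)^{N/2}$, which gives
\begin{equation}\label{eq:vol}
R(D)\ge-\tfrac12\log(2\pi eD).
\end{equation}
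Together with a 16-level scalar quantizer, this shows that $2.93\le R(10^{-3})\le4$.

\section{Result}
\subsection{Benchmark Image Sizes}
\begin{theorem}\label{thm:finite}
For each Hadamard chain in Table~\ref{tab:main} and every image of the indicated size, the read-out (\ref{eq:read}) meets the stated bounds with gain below 13. The two chains marked $\dagger$ recover every 8-bit image exactly after rounding to 8 bits. These statements remain true when the angles are rounded to 32 binary places.
\end{theorem}

\begin{table}[t]
\centering
\caption{Five-image averages reported in \cite{mpm}, and guarantees for every image from Theorem~\ref{thm:finite}. Our chains are listed by block sizes. $\dagger$: exact 8-bit recovery.}
\label{tab:main}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lcccc}
\toprule
\textbf{Method} & $P$ & \textbf{PCR} & \textbf{PSNR (dB)} & \textbf{SSIM}\\
\midrule
\multicolumn{5}{l}{\emph{Size $28\times28$}}\\
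MPM-QIR, MNIST & & 0.69 & 31.80 & 0.81\\
MPM-QIR, Fashion-MNIST & & 0.83 & 31.30 & 0.91\\
$(384,384)$ & 401 & 0.512 & $\ge34.6$ & --\\
$(256,256,256)$ & 529 & 0.675 & $\ge59.3$ & $\ge0.97$\\
$(256,192,192,144)^\dagger$ & 641 & 0.818 & $\ge83.3$ & $\ge0.999$\\
\midrule
\multicolumn{5}{l}{\emph{Size $32\times32$}}\\
MPM-QIR, CIFAR-10 & & 0.84 & 31.56 & 0.97\\
$(512,512)$ & 513 & 0.501 & $\ge35.7$ & --\\
$(384,320,320)$ & 705 & 0.689 & $\ge62.2$ & $\ge0.98$\\
$(256,256,256,256)^\dagger$ & 769 & 0.751 & $\ge84.5$ & $\ge0.999$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
We may assume that $x$ is nonconstant. By (\ref{eq:prob}) and Lemmas~\ref{lem:read}(b) and~\ref{lem:chain},
\[
\|z-x\|^2\le1-\sqrt{1-2E},\qquad E=0.2345\,K_L/Q .
\]
In table order, $K_L/Q$ equals $1$, $1/256$, $2^{-16}$, $1$, $1/384$ and $2^{-16}$. The resulting bounds on $\|z-x\|^2$ are
\[
\begin{array}{c|cccc}
K_L/Q&1&1/256&1/384&2^{-16}\\\hline
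\text{bound}&0.2714&9.17\cdot10^{-4}&6.11\cdot10^{-4}&3.58\cdot10^{-6}
\end{array}
\]
The PSNR column follows, and (\ref{eq:ssim}) gives the SSIM column. In the marked rows, $255\|z-x\|<0.483$, so every pixel is within half a gray level of its true value.

Since $\|\xi^\circ\|^2\ge\frac12$, we have $\sigma(u)\ge(1-\sqrt{2E})\,\sigma(\xi)$. By (\ref{eq:prob}), the gain is at most $3\cdot2^n/(N(1-\sqrt{2E}))<13$.

To treat rounding, split $A$ into its identity part, its Hadamard part and the column of $s$. This gives $\|A\|\le1+2\sqrt{512}<47$. Each $u_i$ is $3\pi$-Lipschitz in $\varphi_i$, and $\sqrt P<28$. Rounding therefore changes $u$ by at most $3\pi\cdot47\cdot28\cdot2^{-33}<2\cdot10^{-6}$. Adding this to $\sqrt E$ affects none of the claims of the theorem.
\end{proof}

The criterion of \cite{mpm} is the smallest PCR that exceeds 30 dB. Under it, the two-block chains lower the PCR from 0.69, 0.83 and 0.84 to 0.512, 0.512 and 0.501. We do not claim an SSIM bound for these two chains. The three-block chains improve all three metrics at once over the results of \cite{mpm} for the same image size, including its QCNN and QAE baselines.

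\subsection{The Optimal Parameter Compression Ratio}
Fix an image class and $D>0$. Let $P^*$ be the least number of angles in a single ansatz that can reconstruct every $x\in\mathcal I_w$ with MSE at most $D$. Define $P^*_G$ in the same way, with the gain required to be at most $G$.

\begin{theorem}\label{thm:opt}
As $N=w^2\to\infty$,
\[
\frac{P^*}{N}=\frac{R(D)+o(1)}{\log N},\qquad
\frac{P^*_G}{N}=\frac{2R(D)+o(1)}{\log N},
\]
where the second formula holds whenever $\log^2N\le G\le N^{o(1)}$. Both lower bounds allow arbitrarily many qubits and fixed gates. They also hold if each angle may drive up to $r=N^{o(1)}$ rotations.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Fix $0<D'<D$ and a tile side $w_0$, and take a codebook of size $C=C_{w_0}(D')$. Describe the $M=\lfloor w/w_0\rfloor^2$ complete tiles of $x$ by their codewords, and store these by Lemma~\ref{lem:pack}. If $C=1$, nothing needs to be stored. Let $u_i$ be the decoded value of pixel $i$, with $u_i=\frac12$ on the $O(w)$ pixels outside the tiles.

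We use one more angle $\theta_*$ to control the rescaling. Put $\Gamma=\sqrt{\log N}$, and reserve two fixed disjoint sets $S_+$ and $S_-$ of $\lceil N/\Gamma^2\rceil=o(N)$ pixels each. On $S_\pm$, redefine $u_i=\frac12\pm\frac12\Gamma t$, where $t=\cos2\pi\theta_*$. Call the resulting vector $u(t)$. Then $\|u(0)-x\|^2/N\le D'+o(1)$, uniformly in $x$.

On $S_\pm$ take $f_i=(1\pm\ee(\theta_*))/2$. Elsewhere, Lemma~\ref{lem:pack} supplies a multi-affine $f_i$ whose value is $\big(\frac12+(u_i-\frac12)/\Gamma\big)^{1/2}$. If $\Lambda$ bounds all the weights, Lemma~\ref{lem:lcu} gives an ansatz with
\[
p_i=\frac1{\Lambda^2N}\Big(\frac12+\frac{u_i(t)-\frac12}{\Gamma}\Big)\qquad\text{for all }i .
\]

If $\sigma(u(0))\ge\sigma(x)$, take $t=0$ and apply Lemma~\ref{lem:read}(a). Otherwise, note that $\sigma(u(1))^2\ge\frac12>\sigma(x)^2$, and choose $t$ with $\sigma(u(t))=\sigma(x)$. The mean of $u(t)$ does not depend on $t$. Outside $S_\pm$, the error before clipping therefore agrees with $(u(0)-x)^\circ$. On $S_\pm$, each clipped error is at most one. In both cases the MSE is at most $D'+o(1)$, which is below $D$ for large $N$.

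In both cases the gain is at most $\Gamma\Lambda^2$. With Lemma~\ref{lem:pack}(b) this is $O(\log^{3/2}N)$, and hence eventually at most $G$. The number of angles satisfies
\[
\limsup_{N\to\infty}\frac{P\log N}{N}\le\kappa\,\frac{\log C_{w_0}(D')}{w_0^2},
\]
with $\kappa=1$ for part (a) of that lemma and $\kappa=2$ for part (b). Take the infimum over $w_0$, and then let $D'\uparrow D$.

\emph{Lower bound for unrestricted gain.} In both lower bounds we may assume $P\le N$. Write the read-out as $z=\clip(ap+b\one)$. Following \cite{carodatta}, we use Warren's theorem \cite{warren} in the form given in \cite{gj}: $s\ge k$ real polynomials of degree at most $d$ in $k$ variables realize at most $(8eds/k)^k$ sign vectors in $\{-,0,+\}^s$.

Divide $[0,1]$ into $J\ge3$ equal cells, and replace each $z_i$ by the midpoint of its cell. The resulting images form a codebook with MSE at most $(\sqrt D+1/(2J))^2$. Each of them is determined by the signs of the $(J-1)N$ quantities $ap_i+b-j/J$, $1\le j<J$.

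Choose one triple $(\theta,a,b)$ for each of these finitely many images. Shift the origin of each angle so that no chosen coordinate is $\frac12$ modulo $1$, and put $t_j=\tan\pi\theta_j$. Each $p_i$ is a trigonometric polynomial of degree at most $r$ in each $2\pi\theta_j$. After multiplication by $\prod_j(1+t_j^2)^r$, the quantities above become polynomials of degree at most $2rP+1$ in the $P+2$ variables $t_j,a,b$. Warren's theorem gives
\begin{equation}\label{eq:warren}
N\,R\Big(\big(\sqrt D+\tfrac1{2J}\big)^2\Big)\le(P+2)\log(16\,e\,rJN).
\end{equation}
Take $J=\lceil\log N\rceil$ and use the continuity of $R$.

\emph{Lower bound for gain at most $G$.} We round the angles at random, so that their errors add in quadrature, as in randomized gate synthesis \cite{campbell,pai}. The output state $\psi(\theta)$ satisfies $\|\partial_j^2\psi\|\le\pi^2r^2$. Round each $\theta_j$ independently and without bias to a neighboring multiple of $1/J$, and call the result $\theta'$. The error bound for linear interpolation, applied to one coordinate at a time, gives
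\[
\|\mathbb E\psi(\theta')-\psi(\theta)\|\le\frac{P\pi^2r^2}{8J^2}.
\]
Since the states are unit vectors,
\[
\begin{aligned}
\mathbb E\|\psi(\theta')-\psi(\theta)\|^2
&=2\,\mathrm{Re}\,\langle\psi(\theta),\psi(\theta)-\mathbb E\psi(\theta')\rangle\\
&\le\frac{P\pi^2r^2}{4J^2}.
\end{aligned}
\]
Thus some grid point has probabilities $p'$ with
\[
\|p-p'\|_1\le2\|\psi(\theta')-\psi(\theta)\|\le\pi r\sqrt N/J .
\]
By periodicity, there are at most $J^P$ such vectors $p'$.

Let $\delta=1/\log N$ and $J=\lceil\pi rG\sqrt N/\delta\rceil$. We have $0\le a\le GN$, and $-G\le b\le1$ because $\mu(p)\le1/N$. Replace $p$ by $p'$, round $a$ down to a multiple of $\delta N$, and round $b$ down to a multiple of $\delta$. Each of the three steps changes the pixels by at most $\delta$ in mean absolute value. Clipped pixels lie in $[0,1]$, so the total mean squared change is at most $3\delta$.

We obtain a codebook of size $J^P\cdot O(G^2/\delta^2)$ with MSE at most $(\sqrt D+\sqrt{3\delta})^2$. Since $\log J=(\frac12+o(1))\log N$, it follows that
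\[
N\big(R(D)-o(1)\big)\le\big(\tfrac12+o(1)\big)P\log N+o(\log N).\qedhere
\]
\end{proof}

In particular, at any fixed PSNR the optimal PCR tends to zero, even for the class of all images. By Lemmas~\ref{lem:lcu} and~\ref{lem:pack}(b), the optimum for limited gain is reached on $\log N+O(\log\log N)$ qubits, when the fixed gates are left undecomposed. The construction for unrestricted gain uses a very large gain and very precise angles. It settles the limit of the PCR metric but is not meant for hardware.

Inequality (\ref{eq:warren}) also applies at finite size. Take all $32\times32$ images, $D=10^{-3}$, $r=1$ and $J=50$. By (\ref{eq:vol}), we get $P+2\ge1024\cdot2.53/21.1$. The optimal PCR for reaching 30 dB on every such image therefore lies between 0.11 and 0.501.

\section{Conclusion}
Phase wrapping allows a fixed circuit to reconstruct every image of the benchmark sizes with fewer parameters and higher fidelity than MPM-QIR reports on selected images, and it needs no training. For large images the optimal PCR is asymptotically $R(D)/\log N$, and it doubles when the gain is subpolynomial.

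These results have three limitations. First, the PCR counts real parameters, as in \cite{mpm}. We claim no saving in bits, since no method can beat the rate--distortion bound in that measure. Second, the chains use two qubits beyond the pixel index and non-local fixed gates, which need further workspace when decomposed. Noise and finite sampling are not analyzed. Third, Theorem~\ref{thm:finite} is a worst-case guarantee, and an ansatz tuned to one dataset may need fewer angles on that dataset. It remains open to close the gap between 0.11 and 0.501 at size $32\times32$, and to find the optimal PCR when the gain is a fixed power of $N$.

\end{document}
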